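\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage{tikz}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}{Claim}

\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\nle}{\nleqslant}
\newcommand{\cgL}{\mathcal{L}}
\newcommand{\cgK}{\mathcal{K}}
\newcommand{\ldim}{\operatorname{ldim}}
\newcommand{\rdim}{\operatorname{rdim}}
\newcommand{\alt}{\operatorname{alt}}
\newcommand{\Kelly}{\operatorname{K}}
\newcommand{\emp}{\varnothing}

\begin{document}

\title[LOCAL AND RELATIVE DIMENSION OF PLANAR POSETS]{The Maximum Local Dimension of\\ Planar Posets is Logarithmic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In 2017, Bosek, Grytczuk and Trotter used Ramsey theory to find planar posets of arbitrarily large local dimension. In 2026, D\"urrschnabel, Hodor, Micek, Stumme and Trotter introduced relative dimension, which replaces the maximum in the definition of local dimension by an average. They asked whether this smaller parameter is bounded for planar posets.

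We determine the order of growth of both parameters. Every planar poset with $N$ points has local dimension $O(\log N)$, and there are planar posets with $N$ points whose relative dimension is $\Omega(\log N)$. Our examples have cover graphs of tree-width at most~$3$, and their relative dimension is linear in their height, which is also best possible. In addition, we show that relative dimension is bounded neither in terms of Boolean dimension nor in terms of the relative dimension of blocks. This settles three of the five questions of D\"urrschnabel et al.
\end{abstract}

\maketitle

\section{Definitions, Background and Statement of Results}

All posets in this paper are finite, and $[n]$ stands for $\{1,\dots,n\}$. A \emph{partial linear extension}, or \emph{ple}, of a poset $P$ is a linear order on a subset of $P$ which respects the order of $P$. A ple $L$ \emph{reverses} an incomparable pair $(x,y)$ if it contains both points and $y<x$ in $L$. A family $\cgL$ of ple's is a \emph{local realizer} if every two points lie together in some member of $\cgL$, and every ordered incomparable pair is reversed by some member of $\cgL$. We write $\mu(x,\cgL)$ for the number of members containing $x$.

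The \emph{local dimension} of $P$, proposed by Ueckerdt in 2016 (see~\cite{BPSTT}), and the \emph{relative dimension} of $P$, defined by D\"urrschnabel, Hodor, Micek, Stumme and Trotter~\cite{DHMST}, are
\[
\ldim(P)=\min_{\cgL}\,\max_{x\in P}\mu(x,\cgL)
\qquad\text{and}\qquad
\rdim(P)=\min_{\cgL}\,\frac1{|P|}\sum_{x\in P}\mu(x,\cgL),
\]
where $\cgL$ ranges over local realizers. If only linear extensions of all of $P$ are allowed, both formulas give the Dushnik-Miller dimension $\dim(P)$. Hence
\[
\rdim(P)\le\ldim(P)\le\dim(P).
\]
There are classes with bounded relative dimension and unbounded local dimension, such as the canonical interval orders~\cite{DHMST}. So a lower bound on relative dimension says more than the same bound on local dimension.

We discuss our results under four headings, which correspond to the four conclusions drawn by Bosek, Grytczuk and Trotter in~\cite{BGT}.

\subsection{Planar Posets}

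A \emph{diagram} of $P$ is a drawing of its cover graph in which each edge is a polygonal curve rising strictly from its smaller end to its larger end. We call $P$ \emph{planar} when it has a diagram with no crossings. Kelly~\cite{Kelly} constructed planar posets of arbitrarily large dimension, but they all have local dimension at most~$3$. By gluing Kelly's posets together, Bosek, Grytczuk and Trotter~\cite{BGT} obtained planar posets $\Kelly(n,d)$ with $\ldim(\Kelly(n,d))\ge d$ for all sufficiently large $n$. The value of $n$ comes from iterating the Product Ramsey Theorem, and no rate of growth is given. We know of no later estimate for this rate. Whether relative dimension is bounded for planar posets is Question~3 in~\cite{DHMST}.

Our main theorem determines the growth of both parameters.

\begin{theorem}\label{thm:main}
There are constants $c_1,c_2>0$ such that for every $N\ge2$:
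\begin{enumerate}
\item some planar poset $P$ with $N$ points has $\rdim(P)\ge c_1\log N$;
\item every planar poset $P$ with $N$ points has $\ldim(P)\le c_2\log N$.
\end{enumerate}
\end{theorem}

By contrast, the dimension of Kelly's posets is linear in their number of points. Part~(1) comes from a new family of examples.

\begin{theorem}\label{thm:family}
For every $d\ge1$, there is a planar poset $P_d$ with $3^{d+1}-1$ points and height $2d$, whose cover graph has tree-width at most~$3$, such that $\ldim(P_d)\ge d/12$ and $\rdim(P_d)\ge d/18$.
\end{theorem}

Joret, Micek and Wiechert~\cite{JMW} proved that planar posets of height $h$ have dimension at most $192h+96$; see~\cite{PD2} for a better constant. So Theorem~\ref{thm:family} is also tight in terms of height: among planar posets of height at most $h$, the largest local dimension and the largest relative dimension are both $\Theta(h)$.

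\subsection{Blocks}

A \emph{block} of a poset is the subposet induced by a block of its cover graph. Trotter, Walczak and Wang~\cite{TWW} showed that the dimension of a poset exceeds the largest dimension of a block by at most~$2$. No bound of this kind holds for local dimension~\cite{BGT}. Question~4 in~\cite{DHMST} asks whether one holds for relative dimension. We give a negative answer by attaching chains to the posets $\Kelly(n,d)$.

\begin{theorem}\label{thm:blocks}
For every $d\ge2$, there is a connected planar poset $P$ with $\rdim(P)\ge d/9$ in which every block $B$ satisfies $\rdim(B)\le\ldim(B)\le3$.
\end{theorem}

\subsection{Structural Graph Theory}

Barrera-Cruz, Prag, Smith, Taylor and Trotter~\cite{BPSTT} proved that local dimension is bounded in terms of the path-width of the cover graph, but is unbounded for tree-width~$3$. Theorem~\ref{thm:family} and the first part of the next result show that for each fixed $t\ge3$, the maximum over posets with $N$ points and tree-width at most $t$ is $\Theta(\log N)$.

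\begin{theorem}\label{thm:variations}
Let $P$ be a poset with $N\ge2$ points and cover graph $G$.
\begin{enumerate}
\item If $G$ has tree-width at most $t$, then $\ldim(P)=O(2^t\log N)$.
\item If $G$ is planar, then $\ldim(P)=O(\log^2N)$.
\end{enumerate}
\end{theorem}

The class in part~(2) is strictly larger than the class of planar posets. We do not know whether the bound $O(\log N)$ extends to it.

\subsection{Bounded Boolean Dimension and Unbounded Relative Dimension}

The \emph{Boolean dimension} of $P$ is the least number of linear orders on its points such that, for distinct $x$ and $y$, the outcomes of comparing $x$ with $y$ in these orders determine whether $x<y$ in $P$. Question~5 in~\cite{DHMST} asks for a family with bounded Boolean dimension and unbounded relative dimension. Felsner, M\'esz\'aros and Micek~\cite{FMM} proved that Boolean dimension is bounded by a function of the tree-width of the cover graph. Therefore the posets of Theorem~\ref{thm:family} form such a family.

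\section{The Construction}\label{sec:construction}

We write sequences as words, and $\emp$ is the empty word. A word $t$ \emph{extends} $s$ if $s$ is an initial segment of $t$, possibly equal to $t$.

For $d\ge0$, the poset $P_d$ has two points $a_s$ and $b_s$ for each word $s$ over $\{1,2,3\}$ of length $|s|\le d$. Its order is generated by the following relations, for all $s$ with $|s|<d$:
\[
a_{si}<a_s\ \text{ and }\ b_s<b_{si}\quad(i=1,2,3),\qquad
a_{s1}<b_{s2},\qquad a_{s2}<b_{s3}.
\]
Thus $P_d$ consists of a tree and its dual, joined by cross edges. The examples of tree-width~$3$ in~\cite{BPSTT} also have this general form, with binary trees. Using three branches, with cross edges in one direction only, is what gives us a planar diagram.

A rising path uses at most one cross edge, and this gives the following description of the order.

\begin{proposition}\label{pro:order}
No point $b_t$ is below a point $a_s$. Moreover, $a_s<b_t$ if and only if there are a word $r$ and a digit $i\in\{1,2\}$ such that $s$ extends $ri$ and $t$ extends $r(i+1)$.
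\end{proposition}

In particular, the generating relations are exactly the cover relations. For $d\ge1$, the points whose words begin with $i$ form a copy of $P_{d-1}$, which we call copy~$i$.

\begin{figure}[hbt]
\centering
\begin{tikzpicture}[scale=0.85,
 v/.style={circle,draw,fill=white,inner sep=0pt,minimum width=2mm}]
\foreach \y in {1,3,5} {
 \draw[gray,fill=gray!12] (-0.7,\y) rectangle (0.7,\y+1.2); }
\draw[thick] (0,0)--(0,1) (0,2.2)--(0,3) (0,4.2)--(0,5) (0,6.2)--(0,7.2);
\draw[thick] (0,2.2)--(-1.7,2.8)--(-1.7,6.7)--(0,7.2);
\draw[thick] (0,4.2)--(-1.2,4.8)--(-1.2,6.5)--(0,7.2);
\draw[thick] (0,0)--(1.7,0.5)--(1.7,4.4)--(0,5);
\draw[thick] (0,0)--(1.2,0.7)--(1.2,2.4)--(0,3);
\foreach \i/\y in {1/1,2/3,3/5} {
 \node[v] at (0,\y) {}; \node at (0.35,\y+0.27) {\small $b_{\i}$};
 \node[v] at (0,\y+1.2) {}; \node at (-0.35,\y+0.93) {\small $a_{\i}$}; }
\node[v] at (0,0) {}; \node at (-0.45,0) {$b_\emp$};
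\node[v] at (0,7.2) {}; \node at (0.5,7.2) {$a_\emp$};
\end{tikzpicture}
\caption{The poset $P_d$. Each box holds a copy of $P_{d-1}$.}
\label{fig:P}
\end{figure}

\begin{proposition}\label{pro:shape}
For $d\ge1$, the poset $P_d$ is planar, has $3^{d+1}-1$ points and has height $2d$. Its cover graph has tree-width at most~$3$.
\end{proposition}

\begin{proof}
The number of points is $2(1+3+\dots+3^d)$. A chain within one tree has at most $d+1$ points. A chain meeting both trees avoids $a_\emp$ and $b_\emp$, so it has at most $2d$ points, and a maximal chain through $a_1<b_2$ can be chosen with exactly $2d$.

We show by induction that $P_d$ has a diagram without crossings in a rectangle, with $a_\emp$ at the middle of the top side, $b_\emp$ at the middle of the bottom side, and everything else in the interior. This is clear for $d=0$. For $d\ge1$, stack the rectangles of copies $1,2,3$ from bottom to top, leaving gaps, and draw the edges $a_1b_2$ and $a_2b_3$ vertically. Route the edges to $a_\emp$ on the left of the stack and the edges from $b_\emp$ on the right, as in Figure~\ref{fig:P}.

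Also by induction, there is a tree-decomposition of width at most~$3$ with a bag containing $a_\emp$ and $b_\emp$. Take a path of five bags $\{a_\emp,b_\emp,z,z'\}$, where $z,z'$ are consecutive terms of $b_1,a_1,b_2,a_2,b_3,a_3$. Then attach the decomposition of copy~$i$ to the bag containing $b_i$ and $a_i$.
\end{proof}

\section{The Relative Dimension of the Posets \texorpdfstring{$P_d$}{Pd}}

We will put weights on incomparable pairs so that the weight reversed by any ple is at most twice its size. Unweighted counts of this kind were applied to random posets in~\cite{Kim,DHMST}. The induction in Claim~\ref{clm:potential} is in the style of the Bellman function proof of the dyadic Carleson embedding theorem (see~\cite{NT}), although no result from analysis is needed.

\begin{proof}[Proof of Theorem~\ref{thm:family}]
By Proposition~\ref{pro:shape}, only the two lower bounds remain. For a word $s$, let
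\[
A_s=\{a_v:|v|=d,\ v\text{ extends }s\},\qquad
B_s=\{b_v:|v|=d,\ v\text{ extends }s\}.
\]
Both sets have size $m_s=3^{d-|s|}$. For $|s|<d$, let $I_s=A_{s1}\times B_{s3}$. The sets $I_s$ are pairwise disjoint, and they consist of incomparable pairs by Proposition~\ref{pro:order}. Give each pair in $I_s$ the weight $3/m_s$. Then $I_s$ has weight $m_s/3$, and the total weight is $d\,3^{d-1}$.

Fix a ple $L$. Let $p_s=|L\cap A_s|/m_s$ and $q_s=|L\cap B_s|/m_s$. Let $\omega_s$ be the total weight of the pairs reversed by $L$ in all sets $I_t$ with $t$ extending $s$. Finally, let $\psi(p)=2p-p^2$. This function is non-negative, increasing and concave on $[0,1]$.

\begin{claim}\label{clm:potential}
For every word $s$, we have $\omega_s\le m_s\big(\psi(p_s)+\psi(q_s)\big)$.
\end{claim}

\begin{proof}
We use induction on $d-|s|$. If $|s|=d$, then $\omega_s=0$. Let $|s|<d$, and note that $p_s$ is the average of $p_{s1},p_{s2},p_{s3}$, and likewise for $q_s$. If $L$ reverses no pair of $I_s$, then $\omega_s=\omega_{s1}+\omega_{s2}+\omega_{s3}$, and the claim follows from concavity.

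Suppose that $L$ reverses some $(a,b)\in I_s$. For every $(a',b')\in A_{s2}\times B_{s2}$ we have $a<b'$ and $a'<b$ in $P_d$, so $L$ does not reverse $(a',b')$. Hence $\omega_{s2}=0$. The pairs of $I_s$ with both points in $L$ have total weight $\frac13m_s\,p_{s1}q_{s3}$, and $p_{s1}q_{s3}\le\frac12p_{s1}^2+\frac12q_{s3}^2$. By induction,
\[
\frac{3\omega_s}{m_s}\le
\Big(\psi(p_{s1})+\psi(p_{s3})+\tfrac12p_{s1}^2\Big)+
\Big(\psi(q_{s3})+\psi(q_{s1})+\tfrac12q_{s3}^2\Big).
\]
Now we use the identity
\[
3\psi\Big(\frac{\alpha+\beta}3\Big)-\psi(\alpha)-\psi(\beta)-\frac{\alpha^2}2
=\frac{(\alpha-2\beta)^2}6\ge0.
\]
Since $\psi$ is increasing, it shows that the first bracket is at most $3\psi(p_s)$ and the second is at most $3\psi(q_s)$.
\end{proof}

Let $E=A_\emp\cup B_\emp$. As $\psi(p)\le2p$, the claim gives $\omega_\emp\le2|L\cap E|$. A local realizer $\cgL$ reverses every weighted pair, so
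\begin{equation}\label{eq:total}
\sum_{x\in E}\mu(x,\cgL)=\sum_{L\in\cgL}|L\cap E|\ge\frac{d\,3^{d-1}}2.
\end{equation}
Dividing by $|E|=2\cdot3^d$ gives $\ldim(P_d)\ge d/12$. Dividing by $|P_d|<3^{d+1}$ gives $\rdim(P_d)\ge d/18$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(1)]
Take the largest $d\ge0$ with $3^{d+1}-1\le N$, and add isolated points to $P_d$ to obtain a planar poset $P$ with $N$ points. Inequality~\eqref{eq:total} holds for every local realizer of $P$, and $N<3^{d+2}$. Therefore $\rdim(P)\ge d/54>(\log_3N-2)/54$. Small values of $N$ are covered by the trivial bound $\rdim(P)\ge1$.
\end{proof}

\section{Relative Dimension and Blocks}

We need the following facts from~\cite{BGT}. Kelly's poset $K_{n+1}$ has $4n+2$ points and local dimension at most~$3$. It has minimal points $a_1,\dots,a_{n+1}$ and maximal points $b_1,\dots,b_{n+1}$, with $a_i<b_j$ exactly when $i\ne j$. To form $\Kelly(n,d)$, take a copy $K^s$ of $K_{n+1}$ for each word $s$ over $[n]$ with $|s|<d$, and identify the point $b_{n+1}$ of $K^{si}$ with the point $a_i$ of $K^s$. For $n\ge2$, the result is connected and planar, and each of its blocks is isomorphic to a subposet of $K_{n+1}$.

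\begin{proof}[Proof of Theorem~\ref{thm:blocks}]
Let $n=d^3$. We obtain $P$ by attaching pendant chains to $\Kelly(n,d)$. For each word $t=si$ of length $j\in[d]$, extend the point $b_i$ of $K^s$ upwards to a chain $V_t$ of $n^{d-j}$ points. For each word $v=si$ of length $d$, extend the point $a_i$ of $K^s$ downwards to a chain $U_v$ of $d$ points. These chains grow up from maximal points and down from minimal points, so $P$ is planar. The new blocks are single edges. Since $n\ge8$, we have $|\Kelly(n,d)|\le(4n+2)n^d/(n-1)\le5n^d$, and so $|P|\le(2d+5)n^d$.

Let $|s|<d$, and let $v$ be a word of length $d$ extending $sk$. Then every point of $U_v$ is below every point of $V_{si}$ if $i\ne k$, and is incomparable with every point of $V_{si}$ if $i=k$. Say that a ple \emph{selects $i$ at $s$} if it reverses a pair in $U_v\times V_{si}$ for some $v$ extending $si$. By the comparabilities just listed, a ple selects at most one digit at each $s$.

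Suppose that $\cgL$ is a local realizer with $\sum_{x\in P}\mu(x,\cgL)<d^2n^d/2$. Choose $x_v\in U_v$ and $y_t\in V_t$ with the fewest occurrences in their chains. Let $v$ be a uniformly random word of length $d$, and let $v|j$ be its initial segment of length $j$. The sizes of the chains give
\[
\mathbb{E}\,\mu(x_v,\cgL)<\frac d2
\qquad\text{and}\qquad
\sum_{j=1}^d\mathbb{E}\,\mu(y_{v|j},\cgL)<\frac{d^2}2.
\]
For each $j\in[d]$, choose $L_j\in\cgL$ reversing $(x_v,y_{v|j})$. If $i<j$ and $L_i=L_j$, then some ple containing $y_{v|i}$ selects the $j$th digit of $v$ at $v|(j-1)$. Conditioned on $v|(j-1)$, this has probability at most $\mu(y_{v|i},\cgL)/n$. Summing over $i<j$, the probability that two of $L_1,\dots,L_d$ coincide is less than $d^3/(2n)=1/2$. Thus $\mu(x_v,\cgL)\ge d$ with probability more than $1/2$, which contradicts the first displayed inequality. We conclude that $\rdim(P)\ge d^2/(4d+10)\ge d/9$.
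\end{proof}

\section{The Local Dimension of Arbitrary Planar Posets}

We now prove Theorem~\ref{thm:main}(2). Following Thorup's work on reachability in planar digraphs~\cite{Thorup}, we cut the poset recursively along a bounded number of chains. A comparability across a cut is witnessed by one chain, but an incomparability is a condition on all the chains at once. The new ingredient is Lemma~\ref{lem:cut}, which shows that each point nevertheless needs only a bounded number of ple's per cut.

\subsection{Ferrers Relations}

For $F\subseteq P\times P$, let $F(y)=\{x:(x,y)\in F\}$. We call $F$ a \emph{Ferrers relation} if the sets $F(y)$ are linearly ordered by inclusion. Equivalently, there are no $(x_1,y_1),(x_2,y_2)\in F$ with $(x_1,y_2),(x_2,y_1)\notin F$. The connection between these relations and local dimension is developed in~\cite{Kim,Young}.

For $X,Y\subseteq P$, let
\[
R(X,Y)=\{(x,y)\in X\times Y:x\nle y\}.
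\]
The \emph{cost} $\varphi(X,Y)$ is the least $k$ such that $R(X,Y)$ is a union of Ferrers relations with no point occurring in more than $k$ of them. The cost is subadditive under splitting $X$ or $Y$ into parts. If $X$ or $Y$ is a chain, then $R(X,Y)$ is itself a Ferrers relation.

\begin{proposition}\label{pro:ferrers}
Every poset $P$ satisfies $\ldim(P)\le1+\varphi(P,P)$.
\end{proposition}

\begin{proof}
Let $F\subseteq R(P,P)$ be a Ferrers relation. We claim that some ple on the points occurring in $F$ has $y<x$ for all $(x,y)\in F$. Otherwise there is a cyclic sequence of pairs $(x_i,y_i)\in F$ with $x_i\le y_{i+1}$ for all $i$. Choose $i$ with $F(y_{i+1})$ largest. Then $x_i\in F(y_i)\subseteq F(y_{i+1})$, so $x_i\nle y_{i+1}$, a contradiction. The ple's obtained from an optimal cover, together with one linear extension of $P$, form a local realizer.
\end{proof}

\subsection{The Cost of One Cut}

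Fix a poset $Q$ with a diagram without crossings. A \emph{directed path} is a rising path in the diagram, possibly a single point. A \emph{cut} is a polygonal simple closed curve $\gamma$ with the following two properties. First, each edge either lies in $\gamma$ or meets $\gamma$ at most in its ends. Second, the set $S$ of points of $Q$ on $\gamma$ is partitioned into at most four directed paths contained in $\gamma$. We call these paths the \emph{chains of $\gamma$}.

\begin{lemma}\label{lem:cut}
There is an absolute constant $c_0$ such that $\varphi(X,Y)\le c_0$ whenever $X,Y\subseteq Q$ lie strictly on opposite sides of a cut.
\end{lemma}

Turning the diagram upside down dualizes $Q$ and exchanges the roles of $X$ and $Y$. So we assume throughout that $X$ lies in the interior of the bounded closed disk $\Delta$ with boundary $\gamma$, and that $Y$ lies outside $\Delta$. We often use the following consequence of the Jordan curve theorem. If $z_1,z_2,z_3,z_4$ are distinct and lie on $\gamma$ in this cyclic order, then a connected subgraph in $\Delta$ containing $z_1,z_3$ shares a vertex with every connected subgraph in $\Delta$ containing $z_2,z_4$.

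For a chain $C$ of $\gamma$, let $u_C(x)$ be the least point of $C$ above $x$, if there is one. A set $\cgK$ of chains of $\gamma$ \emph{controls} $(X,Y)$ if:
\begin{enumerate}
\item[(C1)] for all $x\in X$ and $C\in\cgK$, the point $u_C(x)$ exists and is minimal in $\{z\in S:x\le z\}$;
\item[(C2)] if $x\in X$, $y\in Y$ and $x\le y$, then $u_C(x)\le y$ for some $C\in\cgK$.
\end{enumerate}
By (C1), for fixed $x$ the points $u_C(x)$ with $C\in\cgK$ are pairwise incomparable. Also, a directed path from $x$ to $u_C(x)$ meets $\gamma$ only at its last point, and so lies in $\Delta$. We call such a path a \emph{$C$-leg} of $x$.

Let $f(k)$ be the supremum of $\varphi(X,Y)$ over all choices of $Q,\gamma,X,Y$ in which $(X,Y)$ is controlled by at most $k$ chains. We will show that $f(4)$ is finite. We start with three observations about a controlling set $\cgK$.

\begin{enumerate}
\item[(O1)] If $|\cgK|\le1$, then $R(X,Y)$ is a Ferrers relation. Hence $f(1)\le1$.
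\item[(O2)] If $u_C$ is constant on $X$ for some $C\in\cgK$, then $\varphi(X,Y)\le f(|\cgK|-1)$. Indeed, points of $Y$ above the constant value occur in no pair of $R(X,Y)$. Once they are deleted, $\cgK-\{C\}$ is a controlling set.
\item[(O3)] If distinct chains $C,C'\in\cgK$ run in the same direction around $\gamma$, then $X$ can be listed so that $u_C$ is non-decreasing and $u_{C'}$ is non-increasing. Otherwise there are $x,\tilde x\in X$ with $u_C(x)<u_C(\tilde x)$ and $u_{C'}(x)<u_{C'}(\tilde x)$. These four points alternate on $\gamma$, so one of the two legs of $x$ meets a leg of $\tilde x$. This gives $\tilde x\le u_C(x)$ or $\tilde x\le u_{C'}(x)$, and both are false.
\end{enumerate}
A chain with one point may be assigned either direction.

\begin{lemma}\label{lem:two}
$f(2)\le10$.
\end{lemma}

\begin{proof}
Let $\{C,C'\}$ control $(X,Y)$, and write $u=u_C$ and $u'=u_{C'}$. Let $w(y)$ and $w'(y)$ be the greatest points of $C$ and $C'$ below $y$, when they exist.

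We first remove degenerate points. Consider the four subsets of $X$ on which $u$ or $u'$ takes its least or its greatest value over $X$. Each has cost at most~$1$ against $Y$, by (O2). Let $X_1$ be the rest of $X$. Next, consider the following four classes of points $y\in Y$:
\begin{itemize}
\item $w(y)$ is undefined, or $w(y)\le u(x)$ for all $x\in X$;
\item $w'(y)$ is undefined, or $w'(y)\le u'(x)$ for all $x\in X$;
\item $w(y)<w'(y)$;
\item $w'(y)<w(y)$.
\end{itemize}
Against $X_1$, the first and third classes are controlled by $\{C'\}$, and the other two by $\{C\}$. So each has cost at most~$1$. Delete these classes, and also delete all $y$ lying above every point of $X_1$. Let $Y_1$ be the rest of $Y$. It suffices to prove that $\varphi(X_1,Y_1)\le2$.

For $y\in Y_1$, the points $w(y)$ and $w'(y)$ are incomparable. There are $x^-\in X$ and $x^+\in X_1$ with
\[
x^+\nle y\qquad\text{and}\qquad u(x^-)<w(y)<u(x^+),
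\]
and the same holds for $C'$. In particular, for $x\in X_1$ and $y\in Y_1$, none of $u(x),u'(x),w(y),w'(y)$ is an end of its chain.

For $x\in X$, choose a $C$-leg $A_x$ and a $C'$-leg $A'_x$ which share only an initial segment. For $y\in Y_1$, choose directed paths $B_y$ from $w(y)$ to $y$ and $B'_y$ from $w'(y)$ to $y$. Since $w(y)$ and $w'(y)$ are incomparable and are greatest on their chains, each of $B_y,B'_y$ meets $C\cup C'$ only at its first point.

\begin{claim}\label{clm:outside}
For $y\in Y_1$, the first edges of $B_y$ and $B'_y$ lead out of $\Delta$.
\end{claim}

\begin{proof}
By symmetry, consider $B_y$. Its first edge is not in $\gamma$, because both edges of $\gamma$ at $w(y)$ belong to $C$. Suppose that this edge enters the interior of $\Delta$. Follow $B_y$ until it first returns to $\gamma$. This gives a path $E$ in $\Delta$ whose last point is not on $C\cup C'$. The ends of $E$ divide $\gamma$ into two open arcs. One contains $u(x^-)$, the other contains $u(x^+)$, and one of the two contains all of $C'$. Hence $E$ has a vertex $z$ in $A_x\cup A'_x$ for $x=x^+$ or for $x=x^-$.

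If $x=x^+$, then $x^+\le z\le y$, which is false. If $x=x^-$, then $u(x^-)<w(y)\le z$, while $z\le u(x^-)$ or $z\le u'(x^-)$. This is also impossible, since $u(x^-)$ and $u'(x^-)$ are incomparable.
\end{proof}

Write $R=R(X_1,Y_1)$. By (C2), a pair $(x,y)\in X_1\times Y_1$ is in $R$ exactly when $u(x)>w(y)$ and $u'(x)>w'(y)$.

\medskip
\noindent\emph{Case 1: $C$ and $C'$ run in the same direction around $\gamma$.}
Then $\Delta$ lies on the same side, left or right, of both chains. List $X_1$ as in (O3), and identify it with $[m]$. Each set $R(y)$ is then a non-empty interval $[\alpha(y),\beta(y)]$. We show that
\begin{equation}\label{eq:nested}
\text{no $y,\tilde y\in Y_1$ satisfy both $\alpha(\tilde y)<\alpha(y)$ and $\beta(y)<\beta(\tilde y)$.}
\end{equation}
Such points would have $w(\tilde y)<w(y)$ and $w'(\tilde y)<w'(y)$. Take $x\in R(y)\subseteq R(\tilde y)$. Form a cycle $O$ by going down $C$ from $u(x)$ to $w(y)$, through $B_y\cup B'_y$ to $w'(y)$, up $C'$ to $u'(x)$, and through $A_x\cup A'_x$ back to $u(x)$. This cycle is simple, because $x\nle y$.

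At each of $w(y)$ and $w'(y)$, consider three edges: the lower chain edge, the upper chain edge, and the first edge of $B_y$ or $B'_y$. By Claim~\ref{clm:outside}, these edges have the same rotational order at both points. At $w(y)$, the cycle $O$ arrives by the second edge and leaves by the third. At $w'(y)$, it arrives by the third and leaves by the second. So the two lower chain edges lie on opposite sides of $O$. The parts of $C$ and $C'$ strictly below $w(y)$ and $w'(y)$ avoid $O$. Hence $O$ separates $w(\tilde y)$ from $w'(\tilde y)$, and so $O$ contains a vertex of $B_{\tilde y}\cup B'_{\tilde y}$. However, every vertex of $O$ is greater than or equal to one of $x,w(y),w'(y)$, and none of these three points is below $\tilde y$. This proves~\eqref{eq:nested}.

Put $t_0=0$, and let $t_j=\min\{\beta(y):\alpha(y)>t_{j-1}\}$ as long as this set is non-empty. If $t_r$ is the last term so defined, put $t_{r+1}=m$. Each $y\in Y_1$ satisfies $t_{j-1}<\alpha(y)\le t_j$ for exactly one $j\in[r]$. For this $j$, we have $t_j\le\beta(y)\le t_{j+1}$, by the definition of $t_j$ and by~\eqref{eq:nested}. Among the points $y$ with a given $j$, the intervals $[\alpha(y),t_j]$ define one Ferrers relation and the intervals $(t_j,\beta(y)]$ define another. These relations cover $R$, and every point occurs in at most two of them.

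\medskip
\noindent\emph{Case 2: $C$ and $C'$ run in opposite directions around $\gamma$.}
We show that $R$ is a Ferrers relation. Let $\alt(z)$ denote the \emph{altitude} of $z$, that is, its vertical coordinate. A directed path has one point at each altitude in its range. Two directed paths keep their left-to-right order over any interval of common altitudes on which they do not meet.

Suppose that $(x_1,y_1),(x_2,y_2)\in R$, while $x_1\le y_2$ and $x_2\le y_1$. Choose the indices so that $\alt(y_1)\le\alt(y_2)$, and then name the chains so that $u(x_2)\le y_1$. After a reflection in a vertical line, we may assume that $\Delta$ is on the right of $C$ and on the left of $C'$. Since $u(x_2)<u(x_1)$ and $x_2\nle y_2$, the relation $x_1\le y_2$ is witnessed by $C'$. Thus
\[
u(x_2)\le w(y_1)<u(x_1),\qquad
w'(y_1)<u'(x_1)\le w'(y_2)<u'(x_2).
\]
Let $T$ be the directed path from $x_2$ to $y_1$ which follows $A_{x_2}$, then $C$, and then $B_{y_1}$. Let $M$ be the directed path from $w'(y_1)$ to $y_2$ which follows $C'$ and then $B'_{y_2}$. We make four comparisons. Each holds at all altitudes common to the two paths involved.

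\smallskip
(i) \emph{$T$ is weakly left of $A'_{x_2}$.}
The points $u(x_2),u(x_1),u'(x_2),u'(x_1)$ lie on $\gamma$ in this cyclic order, so the legs of $x_1$ and $x_2$ have a common vertex $p$. Since $x_1\nle u(x_2)$ and $x_2\nle u'(x_1)$, the vertex $p$ lies on $A_{x_1}$ and on $A'_{x_2}$, and no vertex of $A_{x_1}$ lies on $A_{x_2}$. Let $b$ be the last common vertex of $A_{x_2}$ and $A'_{x_2}$. We obtain two internally disjoint directed paths from $b$ to $u(x_1)$. The first follows $A_{x_2}$ and then $C$. The second follows $A'_{x_2}$ to $p$ and then $A_{x_1}$.

Both paths lie in the bounded disk $\Delta$, and therefore so does the region between them. The first path contains an edge of $C$, and the points immediately to the left of that edge are outside $\Delta$. Hence the first path is the left one. So $T$ is left of $A'_{x_2}$ just above $b$. They do not meet again, because $u(x_2)$ and $u'(x_2)$ are incomparable.

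\smallskip
(ii) \emph{$A'_{x_2}$ is weakly left of $C'$.}
The leg meets $C'$ only at $u'(x_2)$, which is not an end of $C'$, and it arrives there from inside $\Delta$.

\smallskip
(iii) \emph{$C'$ is weakly left of $M$.}
The path $M$ follows $C'$, leaves it to the right by Claim~\ref{clm:outside}, and does not return.

\smallskip
(iv) \emph{$M$ is strictly left of $T$.}
The first edge of $M$ lies in $C'$. So $B'_{y_1}$ starts to the right of $M$, by Claim~\ref{clm:outside}. No vertex of $M$ other than the first is below $y_1$, so these two paths do not meet again. Since $\alt(y_1)\le\alt(y_2)$, the point $y_1$ lies strictly to the right of $M$. Finally, $T$ ends at $y_1$, and $T$ is disjoint from $M$ because $x_2\nle y_2$.

\smallskip
Both $x_2$ and $w'(y_1)$ are below both $y_1$ and $u'(x_2)$ in $Q$, and $\alt(y_1)\le\alt(y_2)$. Therefore each of the four paths $T,A'_{x_2},C',M$ has a point at altitude $\max\{\alt(x_2),\alt(w'(y_1))\}$. At this altitude, (i)--(iv) contradict each other.
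\end{proof}

\begin{lemma}\label{lem:more}
For $k\in\{3,4\}$, we have $f(k)\le2\big(60+122f(k-1)\big)$.
\end{lemma}

\begin{proof}
Let $\cgK$ control $(X,Y)$, with $|\cgK|=k$. Some two chains $C,C'\in\cgK$ run in the same direction, and we orient $\gamma$ that way. Write $u=u_C$ and $u'=u_{C'}$, and list $X$ as in (O3). Divide the list into consecutive \emph{groups} as follows. A group consists of the first unused point, together with all later points that agree with it in $u$ or in $u'$. Then $u$ or $u'$ is constant on each group, and the first points of consecutive groups differ in both values.

We treat the odd-numbered and the even-numbered groups separately, which accounts for the factor~$2$. So we may assume that $X$ is a union of groups $G_1,\dots,G_m$ such that $u(x)<u(\tilde x)$ and $u'(x)>u'(\tilde x)$ whenever $x$ is in an earlier group than $\tilde x$.

Take such $x$ and $\tilde x$, and let $D$ be any other chain in $\cgK$. Suppose that $D$ comes after $C$ and before $C'$ on $\gamma$. Then $u(x),u(\tilde x),u_D(x),u'(\tilde x)$ are in cyclic order, so the $C$-leg or the $D$-leg of $x$ meets a leg of $\tilde x$. It cannot be the $C$-leg, as $\tilde x\nle u(x)$. Hence $u_D(\tilde x)\le u_D(x)$. If $D$ comes after $C'$ and before $C$, the same argument with $C,C'$ exchanged and $x,\tilde x$ exchanged gives $u_D(x)\le u_D(\tilde x)$. Thus each function $u_D$ with $D\in\cgK$ is monotone across groups, in a direction that depends only on $D$.

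Write $R=R(X,Y)$. Monotonicity and (C2) imply that
\begin{equation}\label{eq:between}
\text{if $R(y)$ meets $G_i$ and $G_j$, then $G_l\subseteq R(y)$ whenever $i<l<j$.}
\end{equation}
Pick a representative from each group, and let $X^*$ be the list of representatives. For fixed $y$, each set $\{x\in X^*:u_D(x)\le y\}$ is an initial or a final segment of $X^*$. So two of these $k$ sets have the same union as all of them. It follows that $Y$ splits into at most $\binom k2\le6$ parts, each controlled against $X^*$ by two chains. Lemma~\ref{lem:two} gives $\varphi(X^*,Y)\le60$. Fix a cover witnessing this.

For each relation $F$ in the cover, define $\widehat F(y)$ by deleting the first and last members of $F(y)$, and replacing each remaining representative by its whole group. This operation preserves inclusion, so $\widehat F$ is a Ferrers relation. By~\eqref{eq:between}, we have $\widehat F\subseteq R$. Each point occurs in at most $60$ of the relations $\widehat F$.

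Call a group \emph{exceptional for $y$} if it is the first or last group meeting $R(y)$, or the first or last group meeting one of the sets $F(y)$. At most $122$ groups are exceptional for a given $y$. If a group meets $R(y)$ and is not exceptional for $y$, then its representative is in $R(y)$ by~\eqref{eq:between}, and so the group is contained in some $\widehat F(y)$. It remains to cover the relations $R(G_i,Y_i)$, where $Y_i$ is the set of points for which $G_i$ is exceptional. By (O2), each has cost at most $f(k-1)$. Every point is involved in at most $122$ of them, and the bound follows.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:cut}]
Classify each $x\in X$ by the set of chains of $\gamma$ that contain a minimal point of $\{z\in S:x\le z\}$. There are at most $16$ classes. Every directed path from $X$ to $Y$ meets $S$, so each class is controlled against $Y$ by its set of chains. We may therefore take $c_0=16f(4)$, which is finite by Lemmas~\ref{lem:two} and~\ref{lem:more}.
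\end{proof}

\subsection{The Recursion}

We use the following theorem, which Lipton and Tarjan establish in the proof of Lemma~2 of~\cite{LT}.

\begin{theorem}\label{thm:LT}
Let $T$ be a spanning tree of a plane triangulation, and let $X$ be a set of vertices. Then some edge outside $T$ forms with $T$ a cycle that has at most $\frac23|X|$ points of $X$ strictly on each side.
\end{theorem}

The layers and the tree in the next proof are those of Thorup~\cite{Thorup}. For posets, such layers were introduced by Streib and Trotter~\cite{ST} and are known as an unfolding.

\begin{proof}[Proof of Theorem~\ref{thm:main}(2)]
Fix a diagram of $P$ without crossings, and consider one component. Let $W_0=\{r\}$, where $r$ is a minimal point of the component. For $i\ge1$, let $W_i$ be the up-set generated by $W_{i-1}$ if $i$ is odd, and the down-set generated by $W_{i-1}$ if $i$ is even. The \emph{layers} $Z_0=W_0$ and $Z_i=W_i-W_{i-1}$ partition the component.

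If $x<y$ lie in different layers, then $x$ is in an even layer and $y$ is in an adjacent odd layer. Hence a directed path changes layers at most once. So each subposet $Q=Z_i\cup Z_{i+1}$ contains all directed paths between its points, and it inherits a diagram from $P$.

Each $v\in Z_i$ with $i\ge1$ has a neighbor in $Z_{i-1}\cup Z_i$ which is below $v$ if $i$ is odd, and above $v$ if $i$ is even. Choosing such a neighbor as the parent of $v$ defines a spanning tree $T$ of the component, rooted at $r$. A path in $T$ towards the root meets each layer in a directed path, or not at all.

We claim that $\varphi(Q,Q)=O(\log N)$. This is trivial if the component has fewer than three points. Otherwise, add auxiliary polygonal edges to the drawing of the component to make it a plane triangulation. These edges need not be monotone. Given $X\subseteq Q$, let $\gamma$ be the cycle provided by Theorem~\ref{thm:LT}. Its vertices can be partitioned into at most two paths of $T$ towards the root, and each of these meets $Q$ in at most two directed paths. So $\gamma$ is a cut for the diagram of $Q$.

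Let $X'$ and $X''$ be the parts of $X$ strictly inside and strictly outside $\gamma$. The pairs of $R(X,X)$ with a point on $\gamma$ are covered by eight Ferrers relations, two for each chain. Lemma~\ref{lem:cut} applies to $(X',X'')$ and to $(X'',X')$. Since $X'$ and $X''$ are disjoint,
\[
\varphi(X,X)\le8+2c_0+\max\{\varphi(X',X'),\varphi(X'',X'')\}.
\]
We have $|X'|,|X''|\le\frac23|X|$, and $\varphi(X,X)=0$ when $|X|\le1$. The claim follows.

Finally, shift the numbering so that layers from different components have numbers differing by at least~$2$. Let $\lambda(x)$ be the number of the layer containing $x$. The conditions $\lambda(x)\ge\lambda(y)+2$ and $\lambda(x)\le\lambda(y)-2$ define two Ferrers relations contained in $R(P,P)$. Every other pair of $R(P,P)$ lies within one of the subposets $Q$, and each point lies in at most two of these subposets. Hence $\varphi(P,P)=O(\log N)$, and Proposition~\ref{pro:ferrers} gives the theorem.
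\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:variations}]
For (1), let $X\subseteq P$. In a tree-decomposition of width at most $t$, some bag $S$ has the property that every component of $G-S$ contains at most half of $X$ (see~\cite{RS}). Grouping the components, we split $X-S$ into sets $X'$ and $X''$ of size at most $\frac23|X|$ which are separated by $S$. Classify the points of $X'$ by the set of points of $S$ above them. This expresses $R(X',X'')$ as a union of at most $2^{t+1}$ Cartesian products, each of which is a Ferrers relation. The same holds for $R(X'',X')$. The pairs with a point in $S$ need at most $2(t+1)$ further relations. The recursion above now gives $\varphi(P,P)=O(2^t\log N)$.

For (2), we work with any plane drawing of $G$, and a directed path now means a path that is increasing in the order. Monotonicity of the drawing was needed only for Lemma~\ref{lem:two}. So it suffices to prove $f(4)=O(\log N)$ without that lemma, where $f$ is now restricted to posets with at most $N$ points.

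Consider a relation defined by two inequalities $g(x)>h(y)$ and $g'(x)>h'(y)$ between integers in $[0,N]$. Write the integers in binary with a common length, and classify the pairs with $g(x)>h(y)$ by the longest common prefix of $g(x)$ and $h(y)$. The classes are Cartesian products, and each point occurs in $O(\log N)$ of them. Within each class, the second inequality defines a Ferrers relation. So our relation has a Ferrers cover in which each point occurs $O(\log N)$ times.

If two chains control $(X,Y)$, then $R(X,Y)$ has this form, so $f(2)=O(\log N)$. In the proof of Lemma~\ref{lem:more}, consider the pairs $(x,y)$ for which the group of $x$ lies strictly between the first and last groups meeting $R(y)$. They also form a relation of this kind, and it is contained in $R$ by~\eqref{eq:between}. At most two groups remain for each $y$, and (O2) applies to them. Thus $f(k)\le O(\log N)+4f(k-1)$ for $k\in\{3,4\}$, as required.
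\end{proof}

\end{document}
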